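\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem*{mainthm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\FM}{\mathbb{F}}
\newcommand{\PM}{\mathbb{P}}
\newcommand{\gG}{\mathfrak{g}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\Omin}{\mathcal{O}_{\mathrm{min}}}
\newcommand{\Philg}{\Phi_{\mathrm{lg}}}
\newcommand{\Dlg}{\Delta_{\mathrm{lg}}}
\newcommand{\alpt}{\tilde{\alpha}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sym}{Sym}

\title{Coxeter elements and the cohomology\\ of the minimal nilpotent orbit}
\author{Claude}
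\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Juteau's theorem on the integral cohomology of
the minimal nilpotent orbit of a complex simple Lie algebra: the middle
group is the fundamental group of the root system spanned by the long
simple roots, and the other groups have no torsion at good primes.
The second assertion was first obtained by computing elementary divisors
in each type. We deduce it from the action of a Coxeter element on the
equivariant cohomology of the projectivized orbit.
\end{abstract}

\section*{Introduction}

Let $G$ be a quasi-simple complex algebraic group with Lie algebra $\gG$
and root system $\Phi$. Write $h$ and $h^\vee$ for its Coxeter number and
its dual Coxeter number. The minimal non-zero nilpotent orbit
$\Omin\subset\gG$ is the orbit of a highest root vector, and its complex
dimension is $d=2h^\vee-2$. The purpose of this article is to give a
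simple proof of the following result of Juteau \cite{J}
(see Theorem~\ref{main}).

\begin{mainthm}
Let $\Phi'\subset\Phi$ be the root system whose basis consists of the long
simple roots, with coweight lattice $P^\vee(\Phi')$ and coroot lattice
$Q^\vee(\Phi')$.
\begin{enumerate}[(i)]
\item We have $H^{2h^\vee-2}(\Omin,\ZM)\simeq P^\vee(\Phi')/Q^\vee(\Phi')$.
\item If the prime $\ell$ is good for $G$ and $n\neq 2h^\vee-2$, then
$H^n(\Omin,\ZM)$ has no $\ell$-torsion.
\end{enumerate}
\end{mainthm}

The orbit is a $\CM^*$-bundle over a flag variety $X\subset\PM(\gG)$ of
dimension $d-1$, so its cohomology is governed by multiplication by the
hyperplane class $\xi$ on $H^*(X,\ZM)$. In \cite{J}, the Schubert classes of
$X$ are indexed by long roots, and a Cartan matrix is recognized in the
middle degree, which gives (i). We keep this argument, replacing the study
of coset representatives which precedes it by a count of roots
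(Lemma~\ref{level}).

The difficult part is (ii). It is proved in \cite{J} by writing down the
matrices of $\xi$ in every degree and every type, and finding their
elementary divisors. In the simply-laced types this is close to Springer's
case-by-case study of the adjoint action of a regular nilpotent element
over $\ZM$ \cite{Sp66}. There is now a second route. The groups below the
middle degree occur as stalks of intersection cohomology complexes on the
affine Grassmannian \cite{J2}, so (ii) follows from the Mirkovi\'c--Vilonen
conjecture at good primes, proved by Achar--Rider \cite{AR} and
Mautner--Riche \cite{MR}. That proof goes through parity sheaves, the
geometric Satake equivalence and exotic coherent sheaves.

Our argument is as follows. Suppose that $\ell$ is good and prime to $h$.
Then a Coxeter element has an eigenvector in characteristic $\ell$ on which
no root vanishes. Specializing the equivariant cohomology of $X$ at this
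vector, we get a deformation of the cohomology ring in which $\xi$ is
invertible and degrees are still defined modulo $h$. Since $\dim X<2h$,
division by $\xi$ must lower the degree by exactly one above the middle.
So multiplication by $\xi$ is surjective modulo $\ell$ in that range, and
(ii) follows by Poincar\'e duality. A good prime can divide $h$ only in a
classical type, and then it is enough to increase the rank by one.

The idea of comparing a grading with the action of a regular element, by
evaluating at its eigenvector, is due to Springer \cite{Sp74}. It was
extended to arbitrary fields by Reiner, Stanton and Webb \cite{RSW}, and it
is akin to Kostant's use of cyclic elements \cite{Ko}. The description of a
cohomology ring as the graded ring of a filtered algebra attached to fixed
points goes back to Carrell and Lieberman \cite{CL}. Gui, Guo and Lin
\cite{GGL} have recently used a specialization avoiding the weights modulo
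$\ell$ to study torsion for rationally smooth singularities.
Our contribution is the application of these ideas to $\xi$, together with
the change of rank.

Apart from standard topology and facts on root systems, we only need the
Schubert basis and Chevalley's formula. The classification is used only
through the highest roots and the Coxeter numbers. The article \cite{J}
also tabulates the torsion at bad primes; those tables are not needed for
the Theorem, and we do not recompute them.

\section{Long roots and Coxeter elements}\label{roots}

This section concerns root systems only. We introduce an operator on the
span of the long roots, which will turn out to be multiplication by $\xi$,
and we construct the eigenvector mentioned above. Our reference is
\cite{Bou}.

\subsection{Root systems}\label{notation}

Let $\Phi$ be an irreducible reduced root system, with basis $\Delta$,
positive roots $\Phi^+$, Weyl group $W$, root lattice $Q$ and invariant
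scalar product $(~|~)$. Let $\Philg$ be the set of long roots (all the roots,
if there is only one length), and put $\Dlg=\Delta\cap\Philg$. The group $W$
is transitive on $\Philg$, and
\begin{equation}\label{pairing}
\langle\gamma,\beta^\vee\rangle\in\{0,\pm1\}
\qquad\text{for }\beta\in\Philg,\ \gamma\in\Phi\setminus\{\pm\beta\}.
\end{equation}
We write $\hgt$ for the height of a root or of a coroot. The highest root
$\alpt$ is long and dominant, and we have $h=1+\hgt(\alpt)$ and
$h^\vee=1+\hgt(\alpt^\vee)$. Since $\alpt$ is long, each coefficient of
$\alpt^\vee$ is at most the corresponding coefficient of $\alpt$, so
$h^\vee\leqslant h$. We put $d=2h^\vee-2$.

A prime is \emph{bad} if it divides a coefficient of $\alpt$, and
\emph{good} otherwise. We recall the following data from the plates of
\cite{Bou}.
\begin{equation}\label{table}
\begin{array}{c|cccccc}
 & A_n & B_n,\ C_n & D_n & G_2 & F_4,\ E_6,\ E_7 & E_8\\ \hline
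h & n+1 & 2n & 2n-2 & 6 & 12,\ 12,\ 18 & 30\\
\text{largest coefficient} & 1 & 2 & 2 & 3 & 4,\ 3,\ 4 & 6\\
\text{bad primes} & \text{none} & 2 & 2 & 2,3 & 2,3 & 2,3,5
\end{array}
\end{equation}
In particular, a good prime exceeds every coefficient of every root.

\subsection{Levels}

The \emph{level} of a long root $\beta$ is
\[
L(\beta)=\#\{\gamma\in\Phi^+\mid(\gamma|\beta)<0\}.
\]
The next lemma shows that this agrees with the level defined in \cite{J}.

\begin{lem}\label{level}
We have $L(\beta)=h^\vee-1-\hgt(\beta^\vee)$ if $\beta>0$, and
$L(\beta)=h^\vee-2-\hgt(\beta^\vee)$ if $\beta<0$.
\end{lem}

\begin{proof}
The sum of the positive roots takes the value $2$ on each simple coroot, so
$\sum_{\gamma>0}\langle\gamma,\beta^\vee\rangle=2\hgt(\beta^\vee)$.
The sum $\sum_{\gamma>0}|\langle\gamma,\beta^\vee\rangle|$ is half the same
sum over $\Phi$, so it is $W$-invariant. Taking $\beta=\alpt$, we see that it
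equals $2(h^\vee-1)$. Subtracting, we get
\[
h^\vee-1-\hgt(\beta^\vee)
=\sum_{\gamma>0,\ (\gamma|\beta)<0}|\langle\gamma,\beta^\vee\rangle|.
\]
By \eqref{pairing} each term is $1$, except for the term $\gamma=-\beta$,
which occurs when $\beta<0$ and is equal to $2$.
\end{proof}

Thus the levels go from $0$ to $d-1$. The long roots of level $h^\vee-2$
are the elements of $\Dlg$, those of level $h^\vee-1$ are their opposites,
and those of level at most $h^\vee-3$ are the positive non-simple ones.

Consider the free $\ZM$-module with basis $(Z_\beta)_{\beta\in\Philg}$,
graded by the level, and its endomorphism $D$ given by
\begin{equation}\label{defD}
D Z_\beta=\sum_{\substack{\gamma\in\Phi^+\\ L(s_\gamma\beta)=L(\beta)+1}}
\langle\beta,\gamma^\vee\rangle\,Z_{s_\gamma\beta}.
\end{equation}
For $i\in\ZM$, let $D_i$ be its component from level $i-1$ to level $i$.

\begin{lem}\label{operator}
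\begin{enumerate}[(i)]
\item The cokernel of $D_{h^\vee-1}$ is isomorphic to
$P^\vee(\Phi')/Q^\vee(\Phi')$, where $\Phi'$ is the root system with basis
$\Dlg$.
\item If $\beta\in\Philg$ is positive and not simple, then
\[
DZ_\beta=\sum_{\gamma\in\Delta,\ (\beta|\gamma)>0}
\langle\beta,\gamma^\vee\rangle\,Z_{s_\gamma\beta}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\alpha,\beta\in\Dlg$ and $\gamma\in\Phi^+$. The equation
$s_\gamma\beta=-\alpha$ reads
$\langle\beta,\gamma^\vee\rangle\gamma=\alpha+\beta$. If $\alpha=\beta$, its
only solution is $\gamma=\beta$, with coefficient $2$. If $\alpha\neq\beta$,
then $\alpha+\beta$ is indivisible in $Q$, so a solution must be
$\gamma=\alpha+\beta$, with coefficient $1$. This is a solution exactly when
$\alpha$ and $\beta$ are adjacent in the Dynkin diagram. So the matrix of
$D_{h^\vee-1}$ is $2I+J$, where $J$ is the adjacency matrix of the diagram of
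$\Phi'$. This diagram has no cycle, so we can give its vertices signs which
differ along each edge. Conjugating by these signs gives $2I-J$. This is the
Cartan matrix of the simply-laced system $\Phi'$, that is, the matrix of the
inclusion $Q^\vee(\Phi')\subset P^\vee(\Phi')$.

(ii) As $\hgt(\beta^\vee)\geqslant2$, Lemma~\ref{level} shows that $\gamma$
occurs in \eqref{defD} if and only if the coroot
$(s_\gamma\beta)^\vee=\beta^\vee-\langle\gamma,\beta^\vee\rangle\gamma^\vee$
has height $\hgt(\beta^\vee)-1$, that is,
$\langle\gamma,\beta^\vee\rangle\hgt(\gamma^\vee)=1$. By \eqref{pairing}, this
means that $\gamma$ is simple and $(\beta|\gamma)>0$.
\end{proof}

\subsection{Good primes}

The following property of good primes is classical
\cite[I, \S4]{SS}. We recall the proof.

\begin{lem}\label{good}
If $\ell$ is good and $\Psi$ is a subset of $\Phi$, then $Q/\ZM\Psi$ has no
$\ell$-torsion.
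\end{lem}

\begin{proof}
A basis of the root system $\Phi_1=\Phi\cap\RM\Psi$ extends to a basis of
$\Phi$ \cite[VI, \S1.7, Prop.~24]{Bou}. Hence the torsion subgroup of
$Q/\ZM\Psi$ is $Q_1/\ZM\Psi$, where $Q_1=\ZM\Phi_1$, and the coefficients of
the roots of $\Phi_1$ are less than $\ell$. If $\ell$ divides the order of
this group, there is a $y\in\Hom(Q_1,\RM)$ which is integral on $\Psi$ and
has order $\ell$ modulo $\Hom(Q_1,\ZM)$. Since $\Psi$ spans $\RM\Phi_1$, the
point $y$ is a vertex of an alcove of $\Phi_1$. The affine Weyl group
preserves the order of $y$, so we may suppose that this is the fundamental
alcove. On each irreducible component, $y$ is then either $0$ or
$\varpi_\alpha^\vee/n_\alpha$, where $\varpi_\alpha^\vee$ is a fundamental
coweight and $n_\alpha$ is the corresponding coefficient of the highest root
\cite[VI, \S2.2]{Bou}. So $\ell$ is a least common multiple of integers less
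than $\ell$, which is absurd.
\end{proof}

\subsection{Coxeter elements}

Let $c\in W$ be a Coxeter element. It has order $h$, the number
$\omega=\exp(2\pi\sqrt{-1}/h)$ is an eigenvalue of $c$ on $\Hom(Q,\CM)$, and
an eigenvector for $\omega$ vanishes on no root
(see \cite[V, \S6.2]{Bou} or \cite{Ko}). We need the same statement in
characteristic $\ell$.

\begin{prop}\label{eigenvector}
Let $\ell$ be a good prime not dividing $h$, and let
$\zeta\in k=\overline{\FM}_\ell$ be a primitive $h$-th root of unity. There
is an $x\in\Hom(Q,k)$ such that $x\circ c=\zeta x$ and $x(\alpha)\neq0$ for
all $\alpha\in\Phi$.
\end{prop}

\begin{proof}
Let $M$ be a lattice on which $\langle c\rangle$ acts. The characteristic
polynomial of $c$ is a product of cyclotomic polynomials $\varphi_e$ with
$e\mid h$. Among these polynomials, $\varphi_h$ is the only one to vanish at
$\zeta$, and the only one to vanish at $\omega$. So $\zeta$ is an eigenvalue
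on $\Hom(M,k)$ if and only if $\omega$ is an eigenvalue on $\Hom(M,\CM)$.

Taking $M=Q$, we find $x\neq0$ with $x\circ c=\zeta x$. The set
$\Psi=\{\alpha\in\Phi\mid x(\alpha)=0\}$ is stable under $c$. By
Lemma~\ref{good}, $x$ kills the torsion subgroup of $Q/\ZM\Psi$, so it
factors through the lattice $M=(Q/\ZM\Psi)/\text{torsion}$. Hence $\omega$ is
an eigenvalue on $\Hom(M,\CM)$. This gives a complex eigenvector for $\omega$
which vanishes on $\Psi$, so $\Psi$ is empty.
\end{proof}

\section{Schubert classes, Gysin sequence}\label{gysin}

Here we recall, following \cite{J}, how the maps $D_i$ compute the cohomology
of $\Omin$. The orbit depends only on $\gG$, so we take $G$ adjoint. We fix a
maximal torus $T$ in a Borel subgroup, and apply Section~\ref{roots} to the
root system of $(G,T)$. The character group of $T$ is $Q$.

\subsection{Cohomology of the projectivized orbit}

Let $P$ be the parabolic subgroup stabilizing the line $\gG_{\alpt}$, and let
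$X\simeq G/P$ be the orbit of this line in $\PM(\gG)$. The $T$-fixed points
of $X$ are the lines $\gG_\beta$ with $\beta\in\Philg$. Put
$\xi=c_1(\OC(1))\in H^2(X,\ZM)$.

The Weyl group $W_P$ of $P$ is the stabilizer of $\alpt$. For $u\in W/W_P$,
let $l(u)$ be the length of its shortest representative $w$. The Schubert
classes $Y_u\in H^{2l(u)}(X,\ZM)$ form a basis of $H^*(X,\ZM)$, and
Chevalley's formula states that
\[
\xi\cdot Y_u=\sum_{\substack{\delta\in\Phi^+\\ l(ws_\delta W_P)=l(u)+1}}
\langle\alpt,\delta^\vee\rangle\,Y_{ws_\delta W_P}
\]
(see \cite[\S\S3 and 8]{FW}).

The map $u\mapsto\beta=w(\alpt)$ is a bijection from $W/W_P$ to $\Philg$.
The element $w$ preserves the sign of the roots orthogonal to $\alpt$, and any
other root $\delta$ has the sign of $(\delta|\alpt)$. So for $\gamma\in\Phi^+$
we have $w^{-1}\gamma<0$ if and only if $(\gamma|\beta)<0$. Therefore
$l(u)=L(\beta)$, and in particular $\dim X=d-1$. Now put $\gamma=w(\delta)$ in
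Chevalley's formula. We have $ws_\delta(\alpt)=s_\gamma\beta$ and
$\langle\alpt,\delta^\vee\rangle=\langle\beta,\gamma^\vee\rangle$, and the roots
$\gamma$ and $\delta$ have the same sign whenever $ws_\delta$ is longer than
$w$. Thus, if we identify $Y_u$ with $Z_\beta$, the formula becomes
\eqref{defD}. In other words, $D_i$ is the map
\[
\xi:H^{2i-2}(X,\ZM)\longrightarrow H^{2i}(X,\ZM).
\]
By Poincar\'e duality on $X$,
\begin{equation}\label{duality}
D_{d-i}\ \text{is isomorphic to the transpose of}\ D_i .
\end{equation}

\subsection{Cohomology of the orbit}

The orbit $\Omin$ is the complement of the zero section in the line bundle
$\OC(-1)$ on $X$, whose Euler class is $-\xi$. Since $X$ has no odd
cohomology, the Gysin sequence gives
\begin{equation}\label{cohomology}
H^{2i}(\Omin,\ZM)\simeq\Coker D_i,\qquad
H^{2i-1}(\Omin,\ZM)\simeq\Ker D_i .
\end{equation}

\section{Torsion at good primes}\label{torsion}

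We now show that $D_i$ has maximal rank modulo every good prime, for
$i\neq h^\vee-1$. The main step is Proposition~\ref{surjective}.

\subsection{Equivariant cohomology}\label{equivariant}

Let $k$ be a field, and put $H=H_T^*(X,k)$ and
$S=H_T^*(\mathrm{pt},k)=\Sym_k(Q\otimes k)$, with $Q$ in degree $2$. We also
write $\xi\in H^2$ for the equivariant first Chern class of $\OC(1)$. We use
three standard facts.

\begin{enumerate}[(a)]
\item \emph{Homogeneous lifts of the $Z_\beta$ to $H$ exist, and form a basis
of $H$ over $S$.} Indeed, the cohomology of $X$ and of $BT$ is even, so the
Serre spectral sequence degenerates and the Leray--Hirsch theorem applies.

\item \emph{The group $W$ acts on the graded algebra $H$, extending its action
on $S$. It fixes $\xi$, and it acts trivially on the quotient $H^*(X,k)$.}
The action comes from that of $N_G(T)/T$ on $(EG\times X)/T$. The last two
assertions hold because $\OC(1)$ is $G$-equivariant and $G$ is connected.

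\item \emph{We have $\prod_{\beta\in\Philg}(\xi+\beta)=0$ in $H$.}
Indeed, the coordinate on $\gG$ along $\gG_\beta$ is a $T$-invariant section of
$\OC(1)\otimes\CM_\beta$. The common zero locus in $X$ of these sections, for
$\beta\in\Philg$, is closed, $T$-stable and without fixed points. By Borel's
fixed point theorem it is empty, so the equivariant Euler class of
$\bigoplus_\beta\OC(1)\otimes\CM_\beta$ vanishes.
\end{enumerate}

\subsection{Primes not dividing the Coxeter number}

\begin{prop}\label{surjective}
Let $\ell$ be a good prime not dividing $h$. Then $D_i\otimes\FM_\ell$ is
surjective for $i>d-h$, and injective for $i<h$.
\end{prop}

\begin{proof}
By \eqref{duality}, it suffices to prove the first assertion. Take $k$,
$\zeta$ and $x$ as in Proposition~\ref{eigenvector}. Extend $x$ to a
homomorphism of $k$-algebras $S\to k$, and form the algebra
\[
A=H\otimes_{S,x}k .
\]
Let $A_j$ be the image in $A$ of $\bigoplus_{p\leqslant j}H^{2p}$. By (a), the
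images of the lifts of the $Z_\beta$ with $L(\beta)\leqslant j$ form a basis of
$A_j$. So $A_{d-1}=A$, and the graded algebra of this filtration is the ordinary
cohomology:
\[
A_j/A_{j-1}=H^{2j}(X,k).
\]
By (c), the image of $\xi$ in $A$ is a root of the polynomial
$\prod_\beta(t+x(\beta))$, whose constant term is non-zero. Hence $\xi$ is
invertible in $A$.

Let $\sigma$ be the automorphism of the algebra $H$ which is equal to
$\zeta^{-j}c$ on $H^{2j}$. As $x\circ c=\zeta x$ on $Q$, we have
$x\circ\sigma=x$ on $S$. So $\sigma$ induces an automorphism of the filtered
algebra $A$. It is diagonalizable, since $\sigma^h=1$ and $\ell\nmid h$. By (b),
it acts on $A_j/A_{j-1}$ by the scalar $\zeta^{-j}$, and
$\sigma(\xi)=\zeta^{-1}\xi$.

Now let $i>d-h$. Any class in $A_i/A_{i-1}$ lifts to an element $a\in A_i$ with
$\sigma(a)=\zeta^{-i}a$. Then $b=\xi^{-1}a$ satisfies
$\sigma(b)=\zeta^{-(i-1)}b$. Suppose that $b\notin A_{i-1}$, and let
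$j\geqslant i$ be minimal such that $b\in A_j$. The image of $b$ in
$A_j/A_{j-1}$ is non-zero, so $j\equiv i-1\pmod h$. This gives
\[
j\geqslant i-1+h>d-1,
\]
which contradicts $A_{d-1}=A$. So $b\in A_{i-1}$, and the class of $a$ is $\xi$
times the class of $b$. Thus $D_i\otimes k$ is surjective, and so is
$D_i\otimes\FM_\ell$.
\end{proof}

\subsection{Arbitrary good primes}

\begin{prop}\label{injective}
If $\ell$ is good, then $D_i\otimes\FM_\ell$ is injective for
$i\leqslant h^\vee-2$.
\end{prop}

\begin{proof}
If $\ell\nmid h$, this follows from Proposition~\ref{surjective}, because
$h^\vee\leqslant h$. Suppose that $\ell\mid h$. By \eqref{table}, $\Phi$ is of
type $A_n$, $B_n$, $C_n$ or $D_n$. Let $\widehat\Phi$ be the system of rank
$n+1$ in the same series. Its Coxeter number is $h+1$ in type $A$, and $h+2$ in
the other types, where $\ell$ is odd. So $\ell$ does not divide it. Since $\ell$
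is also good for $\widehat\Phi$, the proposition holds for $\widehat\Phi$.

The assertion to be proved is that $D\otimes\FM_\ell$ is injective on the span
of the $Z_\beta$ with $\beta$ long, positive and not simple. The diagram of
$\Phi$ is obtained from that of $\widehat\Phi$ by removing the first vertex
$\alpha_1$, and such a root $\beta$ of $\Phi$ remains long, positive and not
simple in $\widehat\Phi$. Moreover $(\beta|\alpha_1)\leqslant0$, so the formula
for $DZ_\beta$ in Lemma~\ref{operator}~(ii) is the same in the two systems. Our
map is therefore a restriction of an injective map.
\end{proof}

We can now conclude.

\begin{theo}\label{main}
\begin{enumerate}[(i)]
\item We have $H^{d}(\Omin,\ZM)\simeq P^\vee(\Phi')/Q^\vee(\Phi')$.
\item If $\ell$ is good and $n\neq d$, then $H^n(\Omin,\ZM)$ has no
$\ell$-torsion.
\end{enumerate}
\end{theo}

\begin{proof}
Part (i) follows from \eqref{cohomology} and Lemma~\ref{operator}~(i).

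For (ii), we again use \eqref{cohomology}. The groups of odd degree are
subgroups of free abelian groups, so they have no torsion. If
$i\leqslant h^\vee-2$, then $D_i$ is injective modulo $\ell$, so its cokernel has
no $\ell$-torsion. If $i\geqslant h^\vee$, then $d-i\leqslant h^\vee-2$, so $D_i$
is surjective modulo $\ell$ by \eqref{duality}. Its cokernel is then finite, of
order prime to $\ell$.
\end{proof}

\begin{remark}
The proof determines the whole cohomology up to torsion at bad primes. Let
$N_j$ be the number of long roots $\beta$ with $\hgt(\beta^\vee)=j$. For
$0\leqslant i\leqslant h^\vee-2$, the groups of degrees $2i$ and $2d-1-2i$ both
have rank $N_{h^\vee-1-i}-N_{h^\vee-i}$, by Lemma~\ref{level},
Proposition~\ref{injective} and \eqref{duality}. All the other groups are finite.
\end{remark}

\end{document}
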